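# Sharp energy decay under time-dependent nonlinear damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a conservative linear system that is exponentially stabilized by a linear autonomous feedback, and replace that feedback by a nonlinear, time-dependent one. Nicaise proved decay estimates when the time-dependent coefficient is monotone, or bounded above and below. We prove a single estimate for feedback laws that are merely measurable in time, and we show that it is optimal for this class of systems. This gives a necessary and sufficient condition for a law to stabilize all such systems. For power-like damping we improve the known exponents and prove matching lower bounds, including for the wave equation in every dimension. For the string with interior damping we find the exact decay rate of individual solutions, which answers a question of Haraux in dimension one.

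## 1. Setting and previous results

Let $V\subset H\subset V'$ be a Gelfand triple of real Hilbert spaces, let $(X,\mu)$ be a measure space with $0<\mu(X)<\infty$, and put $U=L^2(X;\mathbb R^d)$. We study

$$x'+Ax+C^*F(t,\cdot,Cx)=0,\qquad E(t)=\tfrac12\|x(t)\|_H^2. \tag{1}$$

A **system** consists of operators $A\in\mathcal L(V,V')$ and $C\in\mathcal L(V,U)$ such that $\langle Av,v\rangle=0$ and:

* **(S1)** The parts in $H$ of $-A-C^*C$ and $A-C^*C$ generate contraction semigroups $S(t)$ and $S_-(t)$, and $S(t)$ is exponentially stable.
* **(S2)** $C^*U\subset (\mathrm{Id}+A+C^*C)V$.

This is the setting of Nicaise [15], and (S1) is his hypothesis. His product control spaces are covered by taking $X$ to be a disjoint union, with $d$ depending on the piece.

Condition (S2) is used only to construct solutions. It holds whenever $C$ is bounded on $H$. By the Lax–Milgram lemma, it also holds for every **second-order system**
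$$u''+A_0u+J^*F(t,\cdot,Ju')=0,\qquad x=(u,u'),$$
where $A_0$ is symmetric and coercive and $J$ is bounded from the form domain of $A_0$ to $U$. These systems include wave and elasticity equations with interior or boundary damping, and strings with pointwise damping.

A **feedback law** $F(t,\xi,v)\in\mathbb R^d$ is measurable in $(t,\xi)$, continuous and monotone in $v$, vanishes at $v=0$, and satisfies, for each $\tau$,

$$|v|^2+|F|^2\le K_\tau(1+F\cdot v)\qquad(0\le t\le\tau). \tag{2}$$

When we write $F=\alpha(t,\xi)g(v)$, the coefficient $\alpha$ is positive and measurable, and $\alpha,1/\alpha$ are bounded on each $[0,\tau]\times X$. We say that $g$ has **type $p>0$** if
$$|g(v)|\asymp G_p(|v|),\qquad g(v)\cdot v\asymp |v|\,G_p(|v|),$$
where $G_p(s)=s^p$ for $s\le1$ and $G_p(s)=s$ for $s\ge1$.

**Known upper bounds.** Nicaise [15, Theorems 4.5, 4.7, 4.9] treats $F=\alpha g$, with assumptions implying

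$$|v|^2+|g(v)|^2\le h(g(v)\cdot v) \tag{3}$$

for a concave increasing $h$ with $h(0)=0$. The coefficient $\alpha$ must be nonincreasing, or nondecreasing, or bounded above and below. For unbounded $C$, his existence theorem also requires $\alpha$ to be $C^{1,1}_{\rm loc}$ and independent of $\xi$. His method builds on Lasiecka–Tataru [11] and Daoulatli [5], and his exponents agree with those in [1].

Special equations are treated in [2, 13, 14, 16]. In particular, Nakao [14] and Bellassoued [2] give polynomial upper bounds for localized interior damping, and I make no priority claim for upper exponents in their setting. More recent work concerns linear time-dependent damping [10, 12] or autonomous monotone feedback [9]. I know of no improvement of [15] for general systems, and of no converse.

**Known lower bounds.** For autonomous *boundary* damping of a string, optimal rates are known [3, 17]. For interior damping $|u_t|^{p-1}u_t$, the classical upper bound is $t^{-2/(p-1)}$, whereas Haraux's one-dimensional lower bound has order $t^{-3/(p-1)}$ [7]. He asks in [8, Problem 4.1] whether any solution has the rate $t^{-2/(p-1)}$, and reports that this seems to be open for every domain and every exponent.

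## 2. New results

For a compact time interval $I$, define

$$\Delta_I(r)=\inf\Big\{\iint_{I\times X}F(y)\cdot y\ :\ y\in L^2(I;U),\ \ \frac14\iint_{I\times X}|y+F(y)|^2=r\Big\}, \tag{4}$$

where $F(y)=F(t,\xi,y(t,\xi))$. This function depends only on the feedback law, not on $A$ or $C$. Solutions of (1) are defined in Section 3.

**Theorem 1 (decay).** *For every system, every feedback law and every initial value in $H$, equation (1) has a unique solution $x$. Fix $T$ with $\theta=\|S(T)\|<1$, and put $\kappa=(1-\theta)^2$. Then*

$$E(t+T)\le E(t)-\Delta_{[t,t+T]}\big(\kappa E(t)\big). \tag{5}$$

*Consequently, $E(s)\le r_0$ implies $E(s+nT)\le r_n$, where*

$$r_{n+1}=r_n-\Delta_{I_n}(\kappa r_n),\qquad I_n=[s+nT,s+(n+1)T]. \tag{6}$$

This contains the three theorems of [15], as shown at the end of Section 3.

If $S(T)=0$, then $\kappa=1$. The next theorem shows that this bound is attained once $T$ is replaced by $2T$ in the hypothesis. Say that $F$ **uniformly stabilizes** a system if $\sup\{E(t):E(s)\le r\}\to0$ as $t\to\infty$, for all $s\ge0$ and $r>0$.

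**Theorem 2 (converse).** *Let $X=X_0\times(0,1)$ with $L^2(X_0)$ separable. Consider feedback laws that are odd in $v$ and independent of the variable in $(0,1)$.*

*(a) For each $T>0$ there is a system with $S(2T)=0$ such that, for all these laws and all $s,r_0,n$,*
$$\sup\{E(s+nT):E(s)\le r_0\}\ge r_n,$$
*where $r_n$ is given by (6) with $\kappa=1$.*

*(b) Such a law uniformly stabilizes every system if and only if*

$$\sum_{n\ge0}\Delta_{[nT,(n+1)T]}(r)=\infty\qquad\text{for all }T,r>0. \tag{7}$$

For laws of type $p$, the function $\Delta_I$ can be computed for arbitrary measurable $\alpha$. Put
$$m_I=\operatorname*{ess\,inf}_{I\times X}\min(\alpha,1/\alpha).$$
For $p\ne1$, put
$$(q,\beta)=\begin{cases}(p,\alpha),&p>1,\\ (1/p,\alpha^{-1/p}),&p<1,\end{cases}\qquad \gamma=\frac2{q-1},\qquad w_I=\Big(\iint_{I\times X}\beta^{-\gamma}\Big)^{-1/\gamma}.$$

**Theorem 3 (explicit form).** *Let $F=\alpha g$ with $g$ of type $p$, and let $I_n=[nT,(n+1)T]$.*

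*(a) With constants depending only on $g$,*
$$\Delta_I(r)\asymp m_Ir\quad(p=1),\qquad \Delta_I(r)\asymp\min\{m_Ir,\ w_Ir^{1+1/\gamma}\}\quad(p\ne1).$$
*Thus (7) says that, for every $T$, $\sum m_{I_n}=\infty$ if $p\ge1$, and $\sum\min(m_{I_n},w_{I_n})=\infty$ if $p<1$.*

*(b) Let $p\ne1$ and $\|S(T)\|<1$. Choose $0\le w_n\le w_{I_n}$ and put $W_n=1+\sum_{k<n}w_k$. If $w_n=o(m_{I_n}W_n)$, then $E(nT)\lesssim W_n^{-\gamma}$, uniformly on bounded sets of data.*

We next give lower bounds for a prescribed system. Consider solutions of $\varphi'+A\varphi+C^*f_*=0$ on $[0,\infty)$ with $\|\varphi\|_H=1$, and write $y_*=C\varphi$.

* A **free mode** has $f_*=0$ and $y_*$ bounded. A second-order system has one if $Je\in L^\infty$ for some eigenvector $e$ of $A_0$. This holds for all the wave equations in [15, §5.2], because their eigenfunctions are bounded.
* A **locked mode** has $y_*=0$ and $f_*$ bounded. Every second-order system has one: choose a bounded, time-independent $f_*$ with $J^*f_*\ne0$ and normalize $\varphi=(-A_0^{-1}J^*f_*,0)$.

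**Theorem 4 (lower bounds for a given system).** *Let $F=\alpha g$ with $g$ of type $p\ne1$. Assume that the system has a free mode if $p>1$, and a locked mode if $p<1$. Put $\Lambda(t)=1+\int_0^t\!\int_X\beta$.*

*(a) For every $r>0$, $\ \sup\{E(t):E(0)\le r\}\gtrsim\Lambda(t)^{-\gamma}$.*

*(b) Suppose in addition that $p>1$, that $C$ is bounded on $H$, that $\Lambda(t)\to\infty$, and that, with $\omega(v)=\min(1,|v|)^{p-1}$,*

$$|g(v)-g(v')|^2\le K\big(\omega(v)+\omega(v')\big)\,(g(v)-g(v'))\cdot(v-v'). \tag{8}$$

*Then, for a residual set of initial values in $H$,*
$$\limsup_{t\to\infty}\Lambda(t)^{\gamma}(\log\Lambda(t))^kE(t)=\infty\qquad\text{for every }k>\frac{p+1}{p-1}.$$

Condition (8) holds for the model law $g(v)=\omega(v)v$, whose derivative is symmetric, nonnegative and of norm at most $p\,\omega(v)$.

**Comparison of exponents.** Let $\alpha\asymp(1+t)^\sigma$. In the ranges below, $m_{I_n}\asymp n^{-|\sigma|}$, and the choice $w_n=w_{I_n}$ gives $w_n/W_n\asymp1/n$ and $W_n\asymp\Lambda(nT)$. Theorem 3(b) therefore gives $E(t)\lesssim t^{-\rho}$ with the following $\rho$.

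| Range | Exponent in [15] | Exponent here |
|---|---|---|
| $p>1,\ -1<\sigma\le0$ | $2(1+\sigma)/(p-1)$ | $2(1+\sigma)/(p-1)$ |
| $p>1,\ 0<\sigma<1/p$ | $2(1-p\sigma)/(p-1)$ | $2(1+\sigma)/(p-1)$ |
| $p>1,\ 1/p\le\sigma<1$ | no power decay | $2(1+\sigma)/(p-1)$ |
| $p<1,\ -1<\sigma<0$ | $2p(1+\sigma)/(1-p)$ | $2(p-\sigma)/(1-p)$ |
| $p<1,\ 0\le\sigma<p$ | $2(p-\sigma)/(1-p)$ | $2(p-\sigma)/(1-p)$ |

Every exponent in the last column is sharp, by Theorem 4(a). Outside the closures of these ranges of $\sigma$, condition (7) fails. For example, when $p=3$ and $\sigma=1/2$, [15] gives no decay, while the sharp rate is $t^{-3/2}$. When $p=1/2$ and $\sigma=-1/2$, the rate improves from $t^{-1}$ to $t^{-4}$.

For the string, the logarithm in Theorem 4(b) can be removed.

**Theorem 5 (exact asymptotics).** *Let $p>1$, $\sigma\ge-1$ and $\alpha(t)=(1+t)^\sigma$. Let $u$ solve*
$$u_{tt}-u_{xx}+\alpha(t)|u_t|^{p-1}u_t=0\ \text{ on }(0,1),\qquad u(t,0)=u(t,1)=0,$$
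*with nonzero data in $(W^{1,\infty}\cap H^1_0)\times L^\infty$. If $\sigma>0$, assume that the data are sufficiently small in this space. Then*
$$\lim_{t\to\infty}\Big(\int_0^t\alpha\Big)^{2/(p-1)}E(t)\quad\text{exists and belongs to }(0,\infty).$$

For $\sigma=0$, this answers Question 1 of [8, Problem 4.1] positively in dimension one, for every exponent. Small solutions satisfy $|u_t|\le1$, so they also solve the equation with the model law of type $p$.

Condition (7) is exact for the whole class of systems; a particular system may decay under less. Haraux's question in higher dimensions is not settled here.

## 3. Proof of Theorem 1

### Trajectories

A *strong trajectory* on $I=[s,t]$ is a triple $(x,y,f)$ with $x\in W^{1,1}(I;H)$ and $y,f\in L^2(I;U)$ such that, almost everywhere,
$$x\in V,\qquad y=Cx,\qquad x'+Ax+C^*f=0.$$
A *trajectory* is a limit of strong trajectories in $C(I;H)\times L^2\times L^2$. A *solution* of (1) is a trajectory, on each compact interval, with $f=F(y)$. The solutions considered in [15] are of this kind, by (2) and the energy identity.

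Trajectories form a vector space. Since $A$ is skew, any two of them satisfy

$$\big[(x_1,x_2)_H\big]_s^t=-\iint_{I\times X}(f_1\cdot y_2+f_2\cdot y_1). \tag{9}$$

We use the scattering variables $a=(y-f)/2$ and $b=(y+f)/2$. They are standard for passive systems, and the same rotation is used for the string in [3]. Writing $\|\cdot\|_I$ for the norm of $L^2(I;U)$, we have

$$E(s)-E(t)=\iint_{I\times X}f\cdot y=\|b\|_I^2-\|a\|_I^2. \tag{10}$$

### Existence and uniqueness

We first claim that each pair $x(s)\in H$, $a\in L^2(I;U)$ determines exactly one trajectory. In terms of $a$, the equation reads
$$x'+(A+C^*C)x=2C^*a.$$

Let $L$ be the generator of $S$. Suppose that $x(s)\in D(L)$ and that $a=\sum\chi_i(t)a_i$ is a finite sum with $\chi_i\in C_c^\infty(s,t)$ and $a_i\in U$. By (S2), choose $v_i\in V$ with $(\mathrm{Id}+A+C^*C)v_i=2C^*a_i$, and put $v=\sum\chi_iv_i$. Let $z$ be the classical solution of
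$$z'=Lz+v-v',\qquad z(s)=x(s).$$
Since $\|Cz\|_U^2=-(Lz,z)_H$ on $D(L)$, the function $x=z+v$ gives a strong trajectory. Identity (10), applied to differences, extends the construction to all data and proves uniqueness. It follows that trajectories can be concatenated.

For fixed $x(s)$, (10) shows that the map $\mathcal G:a\mapsto b$ is nonexpansive, with $\|\mathcal Ga\|_I^2\le E(s)+\|a\|_I^2$.

By (2), $F$ grows at most linearly, so $y\mapsto F(y)$ is continuous and monotone on $L^2(I;U)$. By Minty's theorem, $y\mapsto y+F(y)$ is a bijection of that space. Hence
$$\Theta:\ \tfrac12(y+F(y))\longmapsto\tfrac12(y-F(y))$$
is everywhere defined and nonexpansive. With $K\ge1$ as in (2), we have pointwise $|b|^2\le K(1+|b|^2-|\Theta b|^2)$. Therefore
$$\|\Theta\mathcal Ga\|_I^2\le |I|\mu(X)+(1-1/K)\big(E(s)+\|a\|_I^2\big).$$

Thus $\Theta\mathcal G$ is a nonexpansive self-map of a large closed ball in a Hilbert space. By Browder's fixed point theorem it has a fixed point, which is a solution of (1). By (10) and monotonicity, the distance between two solutions is nonincreasing. In particular, $x$ is unique.

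### Properties of $\Delta_I$

The constraint set in (4) is nonempty by Minty's theorem, and $0\le\Delta_I(r)\le r$.

The function $\Delta_I$ is convex. Indeed, take two competitors $y_0,y_1$ and $\lambda\in(0,1)$. Since $I\times X$ has no atoms, Lyapunov's convexity theorem gives a set carrying the fraction $\lambda$ of each of the four integrals associated with $y_0,y_1$ in (4). Use $y_1$ on this set and $y_0$ elsewhere.

A convex function on $[0,\infty)$ lying between $0$ and $r$ has slopes in $[0,1]$. So $\Delta_I(r)$ and $r-\Delta_I(\kappa r)$ are nondecreasing and 1-Lipschitz in $r$.

### The decay estimate

Translate the time interval to $I=[0,T]$. Take a strong trajectory, and let $z(t)=S_-(T-t)z_0$ with $z_0$ in the domain of the generator of $S_-$. Direct differentiation gives
$$(x,z)_H'=2(a,Cz)_U,\qquad \|Cz\|_I^2\le\tfrac12\|z_0\|_H^2.$$
The case $x(t)=S(t)x_0$ shows that $S_-(T)=S(T)^*$. Hence
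$$\|x(T)-S(T)x(0)\|_H\le\sqrt2\,\|a\|_I.$$
By density, every trajectory satisfies $\sqrt{E(T)}\le\theta\sqrt{E(0)}+\|a\|_I$.

For a solution, write $E(T)=\lambda^2E(0)$ with $0\le\lambda\le1$. By (10),
$$\|b\|_I^2\ge\big(1-\lambda^2+(\lambda-\theta)_+^2\big)E(0)\ge(1-\theta)^2E(0).$$
It follows that
$$E(0)-E(T)=\iint F(y)\cdot y\ge\Delta_I(\|b\|_I^2)\ge\Delta_I(\kappa E(0)).$$
This is (5), and (6) follows by monotonicity. Condition (S2) was not used in this estimate. ∎

**Recovering the theorems of [15].** Suppose that (3) holds and that $\alpha_-\le\alpha\le\alpha_+$ on $I\times X$. Put $\nu=|I|\mu(X)$. Applying Jensen's inequality to the competitors in (4) gives
$$\Delta_I(r)\ge\nu\alpha_-\,h^{-1}\Big(\frac{2r}{\nu\max(1,\alpha_+)^2}\Big).$$
Inserted in (5), this yields, up to constants, the one-step inequalities from which the three theorems of [15] are deduced. In the nondecreasing case one also uses the additional scaling assumption made there.

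## 4. Proof of Theorem 2

We construct the system with control space $\tilde U=L^2(X\times(0,1);\mathbb R^d)$. A measure isomorphism $(0,1)^2\cong(0,1)$ then turns it into a system over $X$, without changing the laws under consideration. The system will be a network of delay lines which stores the signal received during one time window and releases it during the next, in the least dissipative shape.

### Step 1: delay networks

Let $\mathcal E$ be a countably infinite set of edges with lengths $0<\ell_e\le2T$, and let $P,Q:\ell^2(\mathcal E)\to\tilde U$ be unitary. Put
$$H=\bigoplus_eL^2(0,\ell_e),\qquad \|z\|_H^2=2\sum_e\int z_e^2.$$
Let $V$ consist of the $z\in H$ with $z'\in H$ whose traces $z^-=(z_e(0))_e$ and $z^+=(z_e(\ell_e))_e$ belong to $\ell^2$, with the natural Hilbert norm. Define
$$Cz=Pz^++Qz^-,\qquad Az=z'-C^*(Pz^+-Qz^-).$$
Since $(z',z)_H=|z^+|^2-|z^-|^2$, we have $\langle Az,z\rangle=0$. Moreover,
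$$(A+C^*C)z=z'+2C^*Qz^-,\qquad (A-C^*C)z=z'-2C^*Pz^+.$$

The kernel of $C$ is dense in $H$ and its range is dense in $\tilde U$. Hence $C^*w\in H$ only if $w=0$. It follows that $S$ and $S_-$ are the right and left shifts on each edge, with zero inflow. So (S1) holds and $S(2T)=0$. The functions $z_e(s)=c_e\exp(-s)$ with $c\in\ell^2$ verify (S2).

Let $\psi_e\in L^2(\mathbb R)$, with only finitely many nonzero. Smooth approximation shows that $z_e(t,s)=\psi_e(t-s)$ is a trajectory, with $a=Qz^-$ and $b=Pz^+$.

### Step 2: choice of the network

Put $I_n=[nT,(n+1)T]$. Let $\mathcal P_N$ be the set of pairs $(a,b)\in L^2(0,NT;U)^2$ such that
$$\|a\|_{I_n}=\|b\|_{I_{n+1}}\qquad(0\le n\le N-2).$$
Step pairs, meaning pairs that are constant on the cells of some grid of mesh $T/M$, are dense in $\mathcal P_N$: approximate on each $I_n$, then rescale to restore the norms. For every $N$, choose a countable dense family of step pairs. Call all the chosen pairs *patterns*.

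Fix a pattern $\pi$. It has values $a^j,b^j\in U$ on the cells $J_j=[j\delta,(j+1)\delta)$, where $\delta=T/M$ and $0\le j<NM$. Put
$$B_n=\{nM,\dots,(n+1)M-1\},\qquad \lambda_j=\|a^j\|_U,\qquad \nu_j=\|b^j\|_U.$$
Also set $\lambda_j=\nu_{j+M}$ for $j\in B_{-1}$, and $\nu_k=\lambda_{k-M}$ for $k\in B_N$. Then
$$s_n^2:=\sum_{j\in B_n}\lambda_j^2=\sum_{k\in B_{n+1}}\nu_k^2\qquad(-1\le n<N).$$

For $j\in B_n$ and $k\in B_{n+1}$, introduce an edge $(\pi,j,k)$ of length $(k-j)\delta<2T$, and set
$$c_{jk}=\lambda_j\nu_k/s_n,\qquad \psi_{\pi,j,k}=c_{jk}\mathbf 1_{J_j},$$
with $c_{jk}=0$ if $s_n=0$. Let $\mathcal E$ consist of the edges of all patterns, together with infinitely many unused edges of length $T$.

Let $z^\pi$ be the travelling wave with these profiles on the edges of $\pi$, and zero elsewhere. For $t\in J_j$ with $0\le j<NM$, its traces are
$$(z^\pi)^-=\sum_kc_{jk}\mathbf e_{\pi,j,k}=:u_{\pi,j},\qquad (z^\pi)^+=\sum_ic_{ij}\mathbf e_{\pi,i,j}=:v_{\pi,j},$$
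where $\mathbf e$ denotes the standard basis of $\ell^2$. The vectors $u_{\pi,j}$ are pairwise orthogonal with norms $\lambda_j$. The vectors $v_{\pi,j}$ are pairwise orthogonal with norms $\nu_j$.

Assign distinct Rademacher functions $\rho_{\pi,j}:(0,1)\to\{\pm1\}$ to the pairs $(\pi,j)$, leaving infinitely many unused. We can choose unitaries with
$$Qu_{\pi,j}=a^j\otimes\rho_{\pi,j},\qquad Pv_{\pi,j}=b^j\otimes\rho_{\pi,j}.$$
Indeed, these assignments are isometric, and all the orthogonal complements are separable and infinite-dimensional. This fixes the system, independently of $F$.

Write $\rho_\pi(t)=\rho_{\pi,j}$ for $t\in J_j$. On $[0,NT]$, the trajectory $z^\pi$ has scattering variables $(\rho_\pi a,\rho_\pi b)$. At time zero only the edges with $j\in B_{-1}$ are occupied, so its energy is $\delta s_{-1}^2=\|b\|_{I_0}^2$. By (10), its energy at time $NT$ is $\|a\|_{I_{N-1}}^2$.

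### Step 3: proof of (a)

The system is autonomous, so we may take $s=0$. Fix $r_0>0$, $N\ge1$ and $\varepsilon>0$. Starting from $e_0=r_0$, choose $y^*$ successively on $I_0,\dots,I_{N-1}$ to be a near-minimizer in (4). With $f^*=F(y^*)$, we require its scattering variables to satisfy
$$\|b^*\|_{I_n}^2=e_n,\qquad e_{n+1}:=\|a^*\|_{I_n}^2\ge e_n-\Delta_{I_n}(e_n)-\varepsilon.$$
Then $(a^*,b^*)\in\mathcal P_N$. Since $r-\Delta_{I_n}(r)$ is nondecreasing and 1-Lipschitz, $e_N\ge r_N-N\varepsilon$.

Take patterns converging to $(a^*,b^*)$. Step 2 gives trajectories $(x_i,y_i,f_i)$ and sign functions $\rho_i$ such that
$$y_i-\rho_iy^*\to0,\qquad f_i-\rho_if^*\to0\quad\text{in }L^2.$$
Their initial energies tend to $r_0$, and their final energies tend to $e_N$. Since $F$ is odd, $\rho_if^*=F(\rho_iy^*)$.

Let $(\bar x_i,\bar y_i,\bar f_i)$ be the solution of (1) whose initial value is $x_i(0)$ rescaled to have energy $r_0$. By (2) and (10), $\bar y_i$ and $\bar f_i$ are bounded in $L^2$. Applying (10) to the difference and using monotonicity, we get
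$$\tfrac12\|\bar x_i(NT)-x_i(NT)\|^2=o(1)-\iint(\bar f_i-\rho_if^*)\cdot(\bar y_i-\rho_iy^*)\le o(1).$$
So the final energy of $\bar x_i$ tends to $e_N$. Letting $\varepsilon\to0$ proves (a).

### Step 4: proof of (b)

Assume (7), and take $T$ with $\|S(T)\|<1$. If $E(s)\le r$, $n_0T\ge s$ and $E(NT)\ge\varepsilon$, then (5) gives
$$\sum_{n_0\le n<N}\Delta_{I_n}(\kappa\varepsilon)\le r.$$
This bounds $N$ independently of the solution.

Conversely, suppose that the series in (7) converges for some $T$ and $r$. Choose $s=n_0T$ so that its tail from $n_0$ is less than $r/2$. With $r_0=r$ we get $r_n\ge r/2$ for all $n$. By (a), $F$ does not uniformly stabilize the system constructed above. ∎

## 5. Proof of Theorem 3

Let $f=\alpha g(y)$. Put $(\zeta,\eta)=(y,f)$ if $p\ge1$, and $(\zeta,\eta)=(f,y)$ if $p<1$. The definition of type $p$ gives, for $p\ne1$,

$$f\cdot y\asymp|\zeta||\eta|,\qquad |\eta|\lesssim\beta|\zeta|^q,\qquad |\eta|\asymp\beta|\zeta|^q\ \text{ where }|y|\le1. \tag{11}$$

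For every $p$, we have $m_I|\eta|^2\lesssim f\cdot y$ on $I\times X$. We also have $m_I|\zeta|^2\lesssim f\cdot y$ where $|y|\ge1$, and everywhere if $p=1$.

**Lower bound in (a).** Let $y$ be a competitor in (4), and put $D=\iint f\cdot y$. For $p\ne1$, Hölder's inequality and (11) give
$$\iint_{|y|\le1}|\zeta|^2\le\Big(\frac1{w_I}\iint_{|y|\le1}\beta|\zeta|^{q+1}\Big)^{2/(q+1)}\lesssim (D/w_I)^{2/(q+1)}.$$
Therefore
$$2r\le\iint(|y|^2+|f|^2)\lesssim D/m_I+(D/w_I)^{2/(q+1)},$$
where the last term is absent if $p=1$. Since $(q+1)/2=1+1/\gamma$, this is the required lower bound.

**Upper bound in (a).** Note that $|y+f|^2\ge|y|^2+|f|^2$. We use two competitors.

First, choose a set of small positive measure on which $\min(\alpha,1/\alpha)\le2m_I$. Let $y$ vanish off this set and equal a constant vector on it, chosen to satisfy the constraint in (4). If the set is small enough, then $|y|\ge1$ there. Thus $|f|\asymp\alpha|y|$, so $f\cdot y\lesssim m_I(|y|^2+|f|^2)$. This gives $\Delta_I(r)\lesssim m_Ir$.

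Second, for $p\ne1$, choose $y$ parallel to a fixed vector with
$$|\zeta|\asymp\lambda\beta^{-1/(q-1)},\qquad \lambda^2\iint\beta^{-\gamma}=Kr.$$
If $K$ is large enough in terms of $g$, then $\frac14\iint|y+f|^2\ge r$. By the monotonicity of $\Delta_I$ and (11),
$$\Delta_I(r)\lesssim\lambda^{q+1}\iint\beta^{-\gamma}\lesssim w_Ir^{(q+1)/2}.$$

The reformulation of (7) follows, because $w_I\ge m_I(|I|\mu(X))^{-1/\gamma}$ when $p>1$.

**Proof of (b).** Put $z_n=E(nT)^{-1/\gamma}$, as long as the energy is nonzero. By (5), part (a), and the inequality $(1-s)^{-1/\gamma}\ge1+s/\gamma$,
$$z_{n+1}\ge z_n+c\min\{m_{I_n}z_n,\ w_n\}.$$
Choose $n_0$ such that $c\,m_{I_n}W_n\ge w_n$ for $n\ge n_0$. Then choose $0<\varepsilon\le c$ with $z_0\ge\varepsilon W_{n_0}$. The inequality $z_n\ge\varepsilon W_n$ holds for $n\le n_0$, and by induction for all $n$. ∎

## 6. Proof of Theorem 4

Let $\varphi$ be the mode, and let $B$ bound $|y_*|+|f_*|$.

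**(a)** Take $x(0)=\varepsilon\varphi(0)$. In the notation of Section 5, identity (9) gives
$$\|x(t)\|\ge(x(t),\varphi(t))_H\ge\varepsilon-B\int_0^t\!\!\int_X|\eta|.$$
Splitting according to whether $|\zeta|\le\rho$, we obtain from (11)
$$|\eta|\lesssim\beta\rho^q+\rho^{-1}f\cdot y\qquad\text{for every }\rho>0.$$
By (10), $\iint f\cdot y\le\varepsilon^2/2$. Taking $\rho$ to be a large fixed multiple of $\varepsilon$ yields
$$\|x(t)\|\ge\tfrac34\varepsilon-K_1\varepsilon^q\Lambda(t).$$
Now choose $\varepsilon=c\Lambda(t)^{-1/(q-1)}$ with $c$ small. Then $E(0)\le r$ and $\|x(t)\|\ge\varepsilon/2$, which proves (a).

**(b)** Since $C$ is bounded on $H$, (S1) implies that the part of $A$ in $H$ generates a group. By (8), $g$ is globally Lipschitz. Our solutions are therefore the usual mild solutions, the equation can be solved backwards, and $x(0)\mapsto x(j)$ is a homeomorphism of $H$ for each $j$.

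Fix $\delta>0$ with $B^2K\delta<1$, where $K$ is the constant in (8). For $j\in\mathbb N$ define
$$Z_j=\Big\{x(0)\in H:\ x(t)\to0,\quad \int_j^\infty\!\!\int_X\alpha\,\omega(y)\le\delta\Big\}.$$
This set is closed, by the contraction property of solutions and Fatou's lemma.

Suppose that $x_1(0)$ is an interior point of $Z_j$. For small $\varepsilon>0$, the solution $x_2$ with $x_2(j)=x_1(j)+\varepsilon\varphi(j)$ also starts in $Z_j$. Let $\hat y=y_2-y_1$ and $\hat f=f_2-f_1$. Both solutions tend to zero, so (9) and (10) on $[j,\infty)$ give
$$\varepsilon\le B\iint|\hat f|,\qquad \iint\hat f\cdot\hat y=\varepsilon^2/2.$$
On the other hand, (8) and the Cauchy–Schwarz inequality give
$$\iint|\hat f|\le\Big(K\iint\alpha\big(\omega(y_1)+\omega(y_2)\big)\Big)^{1/2}\Big(\iint\hat f\cdot\hat y\Big)^{1/2}\le\varepsilon\sqrt{K\delta}.$$
This contradicts the choice of $\delta$. Hence $\bigcup_jZ_j$ is meagre.

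Finally, suppose that a solution satisfies $E\lesssim\Lambda^{-\gamma}(\log\Lambda)^{-k}$ for large $t$, with $k>(p+1)/(p-1)$. Define $t_i$ by $\Lambda(t_i)=2^i$. Since $\omega(v)^{(p+1)/(p-1)}\lesssim g(v)\cdot v$, Hölder's inequality gives
$$\int_{t_i}^{t_{i+1}}\!\!\int_X\alpha\,\omega(y)\lesssim 2^{2i/(p+1)}E(t_i)^{(p-1)/(p+1)}\lesssim i^{-k(p-1)/(p+1)}.$$
The right-hand side is summable, so $x(0)\in\bigcup_jZ_j$. ∎

## 7. Proof of Theorem 5

The proof uses Haraux's $L^r$ estimates [7], averaging over one period as in [4], and a generalized Dirichlet quotient as in [6]. The key point is that the *relative* averaging errors are summable in both $L^2$ and $L^{p+1}$.

### Step 1: reduction to the circle

Put $g(v)=|v|^{p-1}v$. Extend $u$ to an odd 2-periodic function of $x$, and give $\mathbb T=\mathbb R/2\mathbb Z$ its probability measure. The function $R(t,s)=\frac12(u_t+u_x)(t,s-t)$ has mean zero in $s$, satisfies $E=2\|R\|_2^2$, and solves

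$$\partial_tR(t,s)=-\tfrac12\alpha(t)\,g\big(R(t,s)-R(t,2t-s)\big). \tag{12}$$

Replace $g$, outside an interval $[-l,l]$ with $l\ge2\|R(0)\|_\infty$, by the linear function $l^{p-1}v$. Then (12) is a globally Lipschitz differential equation in $L^r(\mathbb T)$ for each $2\le r<\infty$. Multiplying by $|R|^{r-2}R$ and symmetrizing under $s\mapsto2t-s$ shows that $\|R(t)\|_r$ is nonincreasing. The same follows for $r=\infty$, so the modification of $g$ is never seen. Backward uniqueness shows that $R(t)\ne0$ for all $t$.

### Step 2: averaging

Define
$$\Phi(R)=\frac1{4(p+1)}\iint|R(s)-R(s')|^{p+1}\,ds\,ds',\qquad \nabla\Phi(R)(s)=\frac12\int g(R(s)-R(s'))\,ds'.$$
Then $(\nabla\Phi(R),R)=(p+1)\Phi(R)$. For mean-zero $R$, Jensen's inequality gives $\Phi(R)\asymp\|R\|_{p+1}^{p+1}$.

Put
$$R_n=R(n),\qquad \alpha_n=\alpha(n),\qquad M_n=\|R_n\|_\infty,\qquad \delta_n=\alpha_nM_n^{p-1}.$$
For $t\in[n,n+1]$, equation (12) gives $\|R(t)-R_n\|_r\lesssim\delta_n\|R_n\|_r$. Also $|\alpha(t)-\alpha_n|\lesssim\alpha_n/(n+1)$. During this time interval, $2t-s$ runs once around $\mathbb T$. Freezing $R$ and $\alpha$ in (12) therefore gives

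$$R_{n+1}=R_n-\alpha_n\nabla\Phi(R_n)+\varrho_n,\qquad \|\varrho_n\|_r\lesssim\delta_n\Big(\delta_n+\frac1{n+1}\Big)\|R_n\|_r, \tag{13}$$

for $2\le r\le\infty$, with constants depending only on $p$ and $\sigma$.

### Step 3: proof that $\delta_n=O(1/n)$

If $\delta_n$ is small, the function
$$v\longmapsto v-\frac{\alpha_n}2\int g(v-R_n(s'))\,ds'$$
is nondecreasing on $[-M_n,M_n]$. Since $R_n$ has mean zero, Jensen's inequality gives $\int(M_n\pm R_n)^p\ge M_n^p$. Evaluating the function at $v=\pm M_n$ yields
$$\|R_n-\alpha_n\nabla\Phi(R_n)\|_\infty\le M_n(1-\delta_n/2).$$
By (13), there are $\delta_*>0$ and $n_*$, depending only on $p$ and $\sigma$, such that $M_{n+1}\le M_n(1-\delta_n/4)$ whenever $n\ge n_*$ and $\delta_n\le\delta_*$. For such $n$,

$$M_{n+1}^{1-p}\ge M_n^{1-p}+c\,\alpha_n,\qquad c=(p-1)/4. \tag{14}$$

We claim that $\delta_n\le\delta_*$ for all large $n$. There are three cases.

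If $\sigma<0$, this follows from $\alpha_n\to0$ and $M_n\le M_0$.

If $\sigma>0$, take $M_0$ so small that
$$\frac{\alpha_n}{M_0^{1-p}+c\sum_{n_*\le k<n}\alpha_k}\le\delta_*\qquad\text{for all }n\ge n_*.$$
By induction using (14), the left-hand side bounds $\delta_n$.

If $\sigma=0$, we show that $M_n\to0$. Theorem 3, applied to the modified $g$, gives $\|R_n\|_2\to0$. The function
$$Y_n=|R_n|+\int_n^{n+1}|\partial_tR|\,dt$$
dominates $|R(t,\cdot)|$ for $t\in[n,n+1]$, and $\|Y_n\|_1\lesssim\|R_n\|_2$, with constants now depending on $M_0$. For almost every $s$, equation (12) gives on this interval
$$\partial_tR(t,s)=-\tfrac12g(R(t,s))+O\big(Y_n(2t-s)\big).$$
The error has time integral $O(\|Y_n\|_1)$, uniformly in $s$. Comparison with the contractive scalar equation $v'=-g(v)/2$ yields
$$M_{n+1}\le\Big(M_n^{1-p}+\frac{p-1}2\Big)^{-1/(p-1)}+o(1).$$
The nonincreasing sequence $M_n$ must therefore tend to zero.

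Thus (14) holds for all large $n$. Since $\sum\alpha_n=\infty$ and $\alpha_n/\sum_{k<n}\alpha_k=O(1/n)$, we conclude that $\delta_n=O(1/n)$.

### Step 4: the quotient converges

Put
$$e_n=\|R_n\|_2^2,\qquad \Phi_n=\Phi(R_n),\qquad \lambda_n=(p+1)\alpha_n\Phi_n/e_n.$$
Then $\lambda_n\lesssim\delta_n=O(1/n)$. For $r=2$ and $r=p+1$, Steps 2 and 3 give
$$\|R_{n+1}-R_n\|_r\lesssim n^{-1}\|R_n\|_r,\qquad \|\varrho_n\|_r\lesssim n^{-2}\|R_n\|_r.$$
Apply Taylor's formula to $\|\cdot\|_2^2$ on $L^2$ and to $\Phi$ on $L^{p+1}$. Using (13) and $\Phi_n\asymp\|R_n\|_{p+1}^{p+1}$, we get
$$\frac{e_{n+1}}{e_n}=1-2\lambda_n+O(n^{-2}),\qquad \frac{\Phi_{n+1}}{\Phi_n}=1-\frac{\alpha_n\|\nabla\Phi(R_n)\|_2^2}{\Phi_n}+O(n^{-2}).$$
By the Cauchy–Schwarz inequality, $\|\nabla\Phi(R_n)\|_2^2\ge(p+1)^2\Phi_n^2/e_n$. Hence
$$\Phi_{n+1}/\Phi_n\le1-(p+1)\lambda_n+O(n^{-2}).$$

The quotient $D_n=\Phi_n/e_n^{(p+1)/2}$ therefore satisfies $D_{n+1}\le(1+O(n^{-2}))D_n$. It is bounded below by a positive constant, because $\|R_n\|_{p+1}\ge\|R_n\|_2$. So $D_n$ converges to some $D\in(0,\infty)$.

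Finally, $z_n=e_n^{-(p-1)/2}$ satisfies
$$z_{n+1}=(1+O(n^{-2}))z_n+(p^2-1)D_n\alpha_n.$$
Divide by the convergent product of the factors $1+O(n^{-2})$, starting from a large index, and sum. Since $\sum\alpha_n=\infty$, this gives
$$z_n\sim(p^2-1)D\sum_{k<n}\alpha_k\sim(p^2-1)D\int_0^n\alpha.$$
As $E(n)=2e_n$ and $E$ is nonincreasing, the theorem follows. ∎

## References

1. A. Bchatnia, M. Daoulatli, *Local energy decay for the wave equation with a nonlinear time dependent damping*, arXiv:1209.1733.
2. M. Bellassoued, *Energy decay for the elastic wave equation with a local time-dependent nonlinear damping*, Acta Math. Sin. 24 (2008), 1175–1192.
3. Y. Chitour, S. Marx, G. Mazanti, *One-dimensional wave equation with set-valued boundary damping: well-posedness, asymptotic stability, and decay rates*, arXiv:2002.06186.
4. S. C. Chikwendu, J. Kevorkian, *A perturbation method for hyperbolic equations with small nonlinearities*, SIAM J. Appl. Math. 22 (1972).
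5. M. Daoulatli, *Rates of decay for the wave systems with time dependent damping*, Discrete Contin. Dyn. Syst. 31 (2011), 407–443.
6. M. Ghisi, M. Gobbino, A. Haraux, *Optimal decay estimates for the general solution to a class of semi-linear dissipative hyperbolic equations*, J. Eur. Math. Soc. 18 (2016).
7. A. Haraux, *$L^p$ estimates of solutions to some non-linear wave equations in one space dimension*, Int. J. Math. Model. Numer. Optim. 1 (2009).
8. A. Haraux, *Some simple problems for the next generations*, arXiv:1512.06540.
9. A. Hastir, L. Paunonen, *Well-posedness and stability of infinite-dimensional systems under monotone feedback*, arXiv:2503.16092.
10. P. Kleinhenz, *Sharp conditions for exponential and non-exponential uniform stabilization of the time-dependent damped wave equation*, arXiv:2309.15005.
11. I. Lasiecka, D. Tataru, *Uniform boundary stabilization of semilinear wave equations with nonlinear boundary damping*, Differential Integral Equations 6 (1993), 507–533.
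12. J.-R. Luo, T.-J. Xiao, *Dominance of slow solutions for second order abstract evolution equations with time-varying damping*, arXiv:2606.29701.
13. P. Martinez, *Precise decay rate estimates for time-dependent dissipative systems*, Israel J. Math. 119 (2000), 291–324.
14. M. Nakao, *On the decay of solutions of the wave equation with a local time-dependent nonlinear dissipation*, Adv. Math. Sci. Appl. 7 (1997), 317–331.
15. S. Nicaise, *Stability properties of dissipative evolution equations with nonautonomous and nonlinear damping*, Rend. Mat. Appl. (7) 43 (2022), 61–102. Numbering refers to the arXiv version of October 2021.
16. P. Pucci, J. Serrin, *Asymptotic stability for nonautonomous dissipative wave systems*, Comm. Pure Appl. Math. 49 (1996), 177–216.
17. J. Vancostenoble, P. Martinez, *Optimality of energy estimates for the wave equation with nonlinear boundary velocity feedbacks*, SIAM J. Control Optim. 39 (2000), 776–797.
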